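\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{On the gravitational origin of the collapse that seeds cosmic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accounts of cosmic structure based on a collapse of the inflaton's wave
function have relied on collapse laws adjusted to fit the data. We show that in
linear theory the law can be derived. We assume that the metric is classical,
that it responds to the inflaton only through the outcomes of a collapse in the
field basis, and that it obeys Einstein's constraints on average in every state.
Inhomogeneities are then unavoidable, and their spectrum has a lower bound that
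is independent of the rate and statistics of the collapse. For power-law
inflation and long wavelengths the bound is $1+\pi(1-n_s)$ times the standard
spectrum. It is attained by the unique process of least noise, which has no
adjustable rate and which we solve exactly. This process gives the standard tilt
and collapse times inversely proportional to the wave number.
\end{abstract}

\section{Introduction}

Inflation accounts for the observed spectrum of primordial inhomogeneities by
identifying it with the quantum uncertainty of a homogeneous state. Perez,
Sahlmann and Sudarsky \cite{PSS} argued that this step needs a physical process
that breaks the symmetry. They kept the metric classical, coupled it to the
expectation value of the stress tensor, and let each mode of the inflaton
collapse at a time $\eta^c_k$. The resulting spectrum contains a function $C(k)$
that depends on these times and on the rule of collapse.

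Their analysis left three matters open. Approximate scale invariance required the
relation $\eta^c_k=z/k$, which was imposed, or motivated by a rough estimate in
the spirit of Penrose. The amplitude appeared to depend on the collapse, which
raised the hope of avoiding the fine tuning of the inflaton potential. And
Einstein's equations were violated by an unspecified tensor $Q_{ab}$.

We address all three through one observation. A classical metric can respond to
the inflaton only if it acquires information about it, and doing so disturbs the
quantum state. The strength of the response is fixed by general relativity, so
the size of the disturbance is not at our disposal. This is known for Newtonian
gravity \cite{KTM,TD1,TD2}. We work out its consequences for inflation, under the
hypotheses of Section \ref{sec_hyp}. With $C(k)$ denoting the ratio of the
realized curvature spectrum to the standard one, the results are these.

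\begin{enumerate}
\item Every collapse process satisfying the hypotheses obeys the lower bound
(\ref{main}) on $C(k)$. The process may be non-Gaussian, may couple different
modes, and may depend on its own history. For power-law inflation with spectral
index $n_s$, the bound on long wavelengths is
\[ C(k)\ \geq\ 1+\pi(1-n_s). \]
\item Exactly one such process has the least noise. Its rate is determined by the
background. We obtain its spectrum on an arbitrary background, together with the
corresponding $Q_{ab}$.
\item In power-law inflation this process attains the bound, which is therefore
sharp, and the law $\eta^c_k=z/k$ follows from its dynamics.
\end{enumerate}

Section \ref{sec_other} reviews earlier proposals. Section \ref{sec_linear}
isolates the gravitational force on the inflaton, and Section \ref{sec_hyp}
states the hypotheses. The bound is derived in Section \ref{sec_bound} and the
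process of least noise in Section \ref{sec_least}. Section \ref{sec_obs}
evaluates the spectrum. Extensions and limitations are discussed in Sections
\ref{sec_further} and \ref{sec_disc}.

We set $\hbar=c=1$ and $M^2=1/8\pi G$, with signature $(-+++)$. Dots denote
derivatives in cosmic time and primes derivatives in conformal time. We write
$\ev{\cdot}$ for a quantum expectation value and $\E$ for an average over
collapse outcomes.

\section{A look at the existing proposals}
\label{sec_other}

\subsection*{Instantaneous collapse}

Le\'on and Sudarsky \cite{LS} found that the amplitude can be lowered, though
only for very particular collapse parameters, and repeated collapses were
examined in \cite{LUS}. Markkanen, R\"as\"anen and Wahlman \cite{MRW} showed that
any spectrum can be obtained by choosing the hypersurface of collapse.
Prescriptions for joining the geometries before and after a collapse were
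developed in \cite{DS,JKMS,MOSW}. These take the law of collapse as an input.

\subsection*{Continuous localization}

In continuous spontaneous localization (CSL) one chooses an operator and a rate.
A constant rate for the Mukhanov--Sasaki variable spoils scale invariance
\cite{MVP}. Agreement with observation can be restored by adjusting the operator
\cite{CPS}, or by letting the rate depend on scale or on curvature \cite{Das,LB}.
With laboratory rates, most definitions of the density contrast are excluded
\cite{MV}, while the Hamiltonian density gives negligible corrections
\cite{Gundhi}. In each case the strength of the collapse is a new parameter or
function.

\subsection*{Gravity sourced by the outcomes of collapse}

Kafri, Taylor and Milburn \cite{KTM} and Tilloy and Di\'osi \cite{TD1} obtained
Newtonian attraction by monitoring matter and feeding the record back as a
classical potential. Tilloy and Di\'osi \cite{TD2} then minimized the decoherence
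and recovered the collapse rate of Di\'osi and Penrose \cite{Diosi,Penrose}. A
general trade-off between decoherence and classical noise was established in
\cite{OSSW}, and fluctuations of such a classical metric about flat space are
studied in \cite{OS}.

The feedback construction, the trade-off and the principle of least decoherence
are taken from these works. As far as we know, they have not been applied to the
inflationary constraints, and no lower bound on the realized primordial spectrum
has been derived from them.

\section{Linearized Einstein equations and the force on the inflaton}
\label{sec_linear}

Let a minimally coupled field $\phi_0(t)$ with potential $V$ drive a flat
Friedmann universe, and put
\[
\epsilon=\frac{\dot\phi_0^2}{2M^2H^2},\qquad
\delta=\frac{\ddot\phi_0}{H\dot\phi_0}.
\]
The background equations give $\dot H=-\epsilon H^2$ and
$V_\phi=-(3+\delta)H\dot\phi_0$. We do not assume slow roll. As in \cite{PSS},
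the background is classical, only scalar perturbations are considered, and the
stress tensor is kept to first order in the perturbations.

We use the spatially flat gauge,
\[
ds^2=-(1+\Phi)^2dt^2+a^2(dx^i+N^idt)(dx^i+N^idt),\qquad \theta=\partial_iN^i .
\]
For a classical metric, passing to this gauge only shifts the field perturbation
$\hat\varphi$ by a c-number. The Klein--Gordon equation for a mode of
$\hat y=a\hat\varphi$ reads
\begin{equation}
\hat y''+\omega_0^2\,\hat y=j,\qquad
\omega_0^2=k^2-\frac{a''}{a}+a^2V_{\phi\phi},
\label{kg}
\end{equation}
where
\begin{equation}
j=a^3\big[\dot\phi_0(\dot\Phi+\theta)-2V_\phi\Phi\big].
\label{force}
\end{equation}
The perturbed geometry thus acts on the inflaton through a single classical
force.

If the source is a classical field $\phi_0+\varphi$, the momentum and Hamiltonian
constraints are
\begin{equation}
\Phi=\gamma\varphi,\qquad
\theta=-3H\Phi-\frac{\dot\phi_0(\dot\varphi-\dot\phi_0\Phi)+V_\phi\varphi}{2M^2H},
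\qquad \gamma=\frac{\dot\phi_0}{2M^2H}.
\label{constraints}
\end{equation}
Using $\gamma\dot\phi_0=\epsilon H$ we find
$\theta=-\gamma\dot\varphi+(\epsilon+\delta)H\gamma\varphi$. Since
$\dot\gamma=(\epsilon+\delta)H\gamma$, it follows that
$\dot\Phi+\theta=2(\epsilon+\delta)H\gamma\varphi$. The time derivative of
$\varphi$ has cancelled, and
\begin{equation}
j=Wy,\qquad W=2\epsilon\,(3+\epsilon+2\delta)\,a^2H^2 .
\label{W}
\end{equation}
Inserting this in (\ref{kg}) gives the Mukhanov--Sasaki equation \cite{MFB},
\begin{equation}
y''+(\omega_0^2-W)\,y=0,\qquad \omega_0^2-W=k^2-\frac{Z''}{Z},
\qquad Z=\frac{a\dot\phi_0}{H},
\label{ms}
\end{equation}
and the curvature perturbation is $\R=y/Z$. The function $W$ measures the
gravitational self-interaction of the perturbation. It is independent of $k$ and
positive during slow roll.

We denote by $y_k$ the Bunch--Davies solution of (\ref{ms}), normalized by
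$y_k\bar y_k'-\bar y_ky_k'=i$. We fix a final time $\eta_f$ and let $u$ be the
real solution of (\ref{ms}) with
\[ u(\eta_f)=0,\qquad u'(\eta_f)=-1 . \]

\section{The hypotheses}
\label{sec_hyp}

We place the field in a periodic box and keep finitely many real orthonormal
modes with $k\neq0$. Their amplitudes form a vector $\by$, and each has a
momentum $\hat\pi=\hat y'$. At an initial time $\eta_i$ they are in the
homogeneous Gaussian state defined by $y_k$. We divide time into steps
$\Delta\eta$, write $w=W\Delta\eta$, and assume the following.

\medskip
\noindent 1) \emph{The metric is classical.} Apart from collapse, the field obeys
(\ref{kg}) with a c-number force.

\medskip
\noindent 2) \emph{Collapse localizes the field, with Born probabilities.} In each
step a record $r$ occurs with probability density
$\int p(r|\by)|\psi(\by)|^2d\by$. The wave function is multiplied by
$\sqrt{p(r|\by)}$ and normalized. Here $p$ is any probability density in $r$ that
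is regular enough to be differentiated in $\by$ under the integral. It may depend
on time and on all earlier records.

\medskip
\noindent 3) \emph{The metric depends on the state only through the records.} The
impulse $\bI=\int j\,d\eta$ delivered in a step is a function of the present and
earlier records. It multiplies the wave function by $e^{i\bI\cdot\by}$.

\medskip
\noindent 4) \emph{Einstein's constraints hold on average, whatever the state.}
By (\ref{W}), the mean impulse is then $w\ev{\hat\by}$ for every $\psi$.
Equivalently,
\begin{equation}
\int \bI(r)\,p(r|\by)\,dr=w\,\by .
\label{mean}
\end{equation}

\medskip
We let $\Delta\eta\to0$ and require the noise rates defined below to be
integrable in time. Such a process will be called \emph{admissible}. Hypothesis 2
covers both discrete hits of the Ghirardi--Rimini--Weber type and continuous
localization, with arbitrary functions of the field as collapse operators.

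Hypothesis 3 is where we depart from \cite{PSS}. A metric sourced directly by
expectation values makes the evolution of ensembles nonlinear, which generically
permits superluminal signals \cite{Gisin}. A metric sourced by records keeps that
evolution linear.

The quantity of interest is the spectrum of the realized perturbation
$\R=\ev{\hat y}/Z$. For any one real mode we define
\begin{equation}
C(k)=\frac{\E\,\ev{\hat y}^2_{\eta_f}}{|y_k(\eta_f)|^2}.
\label{Cdef}
\end{equation}
A state that stays homogeneous has $C=0$, and the standard prediction is $C=1$.
The mean $\E\ev{\hat y}$ solves (\ref{ms}) with zero data, so it vanishes.

\section{Evolution of the fluctuations through an arbitrary collapse}
\label{sec_bound}

Fix one mode. Let $y$ and $I$ be its components of $\by$ and $\bI$, and let
$\partial=\partial/\partial y$.

\medskip
\noindent{\bf The noise.} Put $n=I-wy$ and
\[
\sigma(\by)=\int n^2p\,dr,\qquad \beta(\by)=\int(\partial\sqrt p)^2dr .
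\]
The first is the variance of the gravitational impulse. The second is the
momentum variance produced by the localization. The normalization of $p$,
equation (\ref{mean}), and their derivatives give
\begin{equation}
\int np\,dr=0,\qquad \int\sqrt p\,\partial\sqrt p\,dr=0,\qquad
2\int n\sqrt p\,\partial\sqrt p\,dr=w .
\label{three}
\end{equation}
The last relation implies the Cram\'er--Rao inequality $4\sigma\beta\geq w^2$.
Some collapse must therefore occur whenever $W\neq0$. The same relation gives
\begin{equation}
\sigma+\beta-|w|=\int\big(n\sqrt p\mp\partial\sqrt p\big)^2dr\ \geq\ 0,
\label{square}
\end{equation}
with the upper sign for $w>0$. We define the noise rates by
$s\,\Delta\eta=\E\ev{\sigma(\hat\by)}$ and $b\,\Delta\eta=\E\ev{\beta(\hat\by)}$.
They satisfy
\begin{equation}
s\geq0,\qquad b\geq0,\qquad s+b\geq|W| .
\label{tradeoff}
\end{equation}

\medskip
\noindent{\bf Second moments.} Noise alone does not give a bound on $C$, because
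it might only widen the wave function without displacing it. We must also control
the remaining quantum uncertainty. To do so we adapt the duality between
estimation and control of Kalman and Bucy \cite{KB}.

Let $v$ be a real $C^1$, piecewise $C^2$ function, and $\xi$ a bounded function,
such that
\begin{equation}
v''+\omega_0^2v=W\xi,\qquad v(\eta_f)=0,\qquad v'(\eta_f)=-1 .
\label{trial}
\end{equation}
Let $c$ be the classical variable that starts at zero and increases by $(\xi-v)I$
in each step. Consider
\[ \hat A=v\hat\pi-v'\hat y+c . \]
Denote by $\hat A_+$ this operator with $c$ updated. Acting on the unnormalized
state after a step,
\begin{equation}
\hat A_+\,e^{i\bI\cdot\by}\sqrt p\,\psi
=e^{i\bI\cdot\by}\Big[\sqrt p\,(\hat A+\xi w\hat y)\psi
+\big(\xi n\sqrt p-iv\,\partial\sqrt p\big)\psi\Big].
\label{step}
\end{equation}
Take the squared norm and integrate over $r$. The cross term between the two
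summands vanishes at each $\by$, by the first two relations in (\ref{three}).
Since $\sqrt p$ is real, what remains is
\[
\ev{(\hat A+\xi w\hat y)^2}+\xi^2\ev{\sigma}+v^2\ev{\beta}.
\]
During the same step, the free evolution and the explicit time dependence of $v$
change $\hat A$ by $-(v''+\omega_0^2v)\hat y\,\Delta\eta=-\xi w\hat y$. This
cancels the shift in the first term. Summing over steps, and noting that
$\hat A=\hat y+c$ at $\eta_f$, we obtain
\begin{equation}
\E\ev{(\hat y+c)^2}_{\eta_f}
=\ev{(v\hat\pi-v'\hat y)^2}_{\eta_i}
+\int_{\eta_i}^{\eta_f}(v^2b+\xi^2s)\,d\eta .
\label{identity}
\end{equation}
No assumption of Gaussianity has been made.

The choice $v=\xi=u$ satisfies (\ref{trial}) and has $c=0$. The initial term is
then $|uy_k'-u'y_k|^2$, which equals $|y_k(\eta_f)|^2$ because the Wronskian is
constant. Hence
\begin{equation}
\E\ev{\hat y^2}_{\eta_f}
=|y_k(\eta_f)|^2+\int_{\eta_i}^{\eta_f}u^2(s+b)\,d\eta
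\ \geq\ |y_k(\eta_f)|^2+\int_{\eta_i}^{\eta_f}|W|u^2d\eta .
\label{total}
\end{equation}

In each history $c$ is a number, so the quantum variance of $\hat y$ is at most
$\ev{(\hat y+c)^2}$. Suppose that $v=(1-\kappa)u$ near $\eta_i$, for a constant
$\kappa$. Subtracting (\ref{identity}) from the equality in (\ref{total}) gives
\begin{equation}
\E\ev{\hat y}^2_{\eta_f}\ \geq\ \kappa(2-\kappa)|y_k(\eta_f)|^2
+\int_{\eta_i}^{\eta_f}\big[(u^2-v^2)b+(u^2-\xi^2)s\big]d\eta .
\label{compare}
\end{equation}
We know nothing about $s$ and $b$ beyond (\ref{tradeoff}). We therefore need a
trial function with $\kappa>0$, $|v|\leq|u|$ and $|\xi|\leq|u|$.

\medskip
\noindent{\bf The trial function.} Let $v_0$ solve $v_0''+\omega_0^2v_0=0$ with
the same final data as $u$. Choose $\eta_1\in(\eta_i,\eta_f)$ such that $W$, $u$
and $v_0$ are positive on $[\eta_1,\eta_f)$, as they are outside the horizon
during slow roll. Let $\tilde v$ solve the same equation as $v_0$, with the value
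and derivative of $u$ at $\eta_1$. The ratios $h=v_0/u$ and $\tilde h=\tilde v/u$
obey
\begin{equation}
u^2h'=\int_\eta^{\eta_f}Wuv_0\,d\eta,\qquad
u^2\tilde h'=-\int_{\eta_1}^{\eta}Wu\tilde v\,d\eta ,
\label{monotone}
\end{equation}
as one checks by differentiating. Thus $h$ increases strictly to $h(\eta_f)=1$.
The function $\tilde h$ decreases from $1$ as long as it is positive. Since
$\int u^{-2}d\eta$ diverges at $\eta_f$, it has a first zero $\eta_*<\eta_f$. We
define
\begin{equation}
h_*=\frac{v_0(\eta_*)}{u(\eta_*)}\in(0,1),\qquad
\kappa=\min\{1,\,2(1-h_*)\}.
\label{hstar}
\end{equation}

On $[\eta_1,\eta_*)$ consider $g=(u-v_0)/\tilde v=(1-h)/\tilde h$. It has
$g'(\eta_1)=-h'(\eta_1)<0$ and diverges at $\eta_*$. It therefore has an interior
minimum, at a time $\eta_2$. There $g\geq1-h>1-h_*$, so
$\lambda=\kappa/(2g(\eta_2))$ lies in $(0,1]$. Now set
\[
(v,\xi)=\begin{cases}
\big((1-\kappa)u,\ (1-\kappa)u\big), & \eta_i\leq\eta\leq\eta_1,\\
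\big(u-\kappa\tilde v,\ u\big), & \eta_1<\eta\leq\eta_2,\\
\big(u-2\lambda(u-v_0),\ (1-2\lambda)u\big), & \eta_2<\eta\leq\eta_f .
\end{cases}
\]
Each piece solves the differential equation in (\ref{trial}), and the last has
the correct final data. The function $v$ is $C^1$ at $\eta_1$ by the definition
of $\tilde v$. It is $C^1$ at $\eta_2$ because the two expressions differ by
$\tilde v(2\lambda g-\kappa)$, which vanishes there together with its derivative.
Finally, $0<\tilde v\leq u$ on the second interval and $0\leq v_0\leq u$ on the
third. Hence $|v|\leq|u|$ and $|\xi|\leq|u|$ throughout.

The integrand in (\ref{compare}) is now nonnegative everywhere. Before $\eta_1$
it equals $\kappa(2-\kappa)u^2(s+b)$, to which we apply (\ref{tradeoff}). This
proves the following.

\medskip
\noindent{\bf The bound.} \emph{For every admissible process, every mode, and
every $\eta_1$ chosen as above,}
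\begin{equation}
C(k)\ \geq\ \Theta\left[1+\frac{1}{|y_k(\eta_f)|^2}
\int_{\eta_i}^{\eta_1}|W|u^2d\eta\right],\qquad
\Theta=\begin{cases}1,& h_*\leq\frac12,\\[2pt]
4h_*(1-h_*),& h_*>\frac12 .\end{cases}
\label{main}
\end{equation}

The right side depends only on the background and the mode, and it is strictly
positive. No admissible process leaves the universe homogeneous. When
$h_*\leq\frac12$, none produces less than the standard spectrum.

This last condition has a simple meaning. At leading order in slow roll and
outside the horizon, $u\propto a^{-2}$ and $W=6\epsilon a^2H^2$. Equation
(\ref{monotone}) then gives $d\ln h=2\epsilon\,d\ln a$, so
$h\approx H^2(\eta_f)/H^2(\eta)$. The condition asks, roughly, that $H^2$ fall by
a factor of two after horizon crossing.

\section{The collapse of least noise}
\label{sec_least}

\noindent{\bf Uniqueness.} Following \cite{TD2}, we ask for the step that
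minimizes $\sigma+\beta$, for every mode and every $\by$. By (\ref{square}), the
value $|w|$ is reached exactly when $\partial\sqrt p=\pm(I-wy)\sqrt p$ for every
mode. Integrating,
\[
p(r|\by)=p(r|0)\exp\big(\pm2\,\bI(r)\cdot\by-|w|\,\by^2\big).
\]
Normalization for all $\by$ fixes the Laplace transform of the distribution of
$\bI$. The components of $\bI$ are therefore independent Gaussians with mean $wy$
and variance $|w|/2$. Given $\bI$, the rest of the record is independent of the
field and can be discarded. The step is uniquely given by the operator
\begin{equation}
K_{\bI}\ \propto\ \exp\left[i\bI\cdot\hat\by
-\frac{(\bI-w\hat\by)^2}{2|w|}\right],
\label{kraus}
\end{equation}
for which $s=b=|W|/2$.

Averaging over $\bI$ multiplies the density matrix $\rho(\by_+,\by_-)$ by
\[
\exp\left[\frac{iw}{2}(\by_+^2-\by_-^2)-\frac{|w|}{2}(\by_+-\by_-)^2\right].
\]
With all modes included, this becomes
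\begin{equation}
\rho'=-i[\hat H_{\rm MS},\rho]
-\frac{|W|}{2}\int d^3x\,\big[\hat y(\vec x),[\hat y(\vec x),\rho]\big],
\label{master}
\end{equation}
where $\hat H_{\rm MS}$ is the Hamiltonian of (\ref{ms}). The equation is local,
and it does not single out a basis of modes. It has the form considered by
Ghirardi, Grassi and Pearle \cite{GGP}, but its coefficient is now determined.

The gravitational part of $\hat H_{\rm MS}$ is $-\frac W2\int y^2d^3x$. A
superposition of two configurations thus decays at a rate equal to the modulus of
the gravitational self-energy of their difference. This is the rule of Di\'osi
and Penrose, with the cosmological self-energy in place of the Newtonian one.

\medskip
\noindent{\bf The state.} The operator (\ref{kraus}) preserves products of
Gaussian wave functions. Write the wave function of one mode as
$\exp(-\Omega y^2/2+\text{linear terms})$. Each step adds $|w|$ to $\Omega$, and
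the record enters only the linear terms. Together with the free evolution this
gives
\[
\Omega'=-i\Omega^2+i\omega_0^2+|W| .
\]
The substitution $\Omega=-iF'/F$, familiar from CSL \cite{MVP,CPS}, leads to
\begin{equation}
F''+(\omega_0^2-i|W|)F=0,\qquad (F,F')=(\bar y_k,\bar y_k')\ \text{ at }\eta_i .
\label{F}
\end{equation}
The quantity $\Imag(\bar FF')$ starts at $\frac12$ and has derivative $|W||F|^2$.
The quantum variance $q=1/(2\operatorname{Re}\Omega)$ is therefore
\begin{equation}
q(\eta)=\frac{|F(\eta)|^2}{1+2\int_{\eta_i}^{\eta}|W||F|^2d\eta},
\label{q}
\end{equation}
and it is the same in every history.

The expectation values are linear in the records, which are jointly Gaussian.
They are thus independent centered Gaussian variables for different modes. Since
(\ref{total}) is now an equality, \emph{the process of least noise has, on any
background,}
\begin{equation}
C(k)=1+\frac{1}{|y_k(\eta_f)|^2}
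\left[\int_{\eta_i}^{\eta_f}|W|u^2d\eta-q(\eta_f)\right].
\label{exact}
\end{equation}

The last term is negligible on long wavelengths. To see this, apply
(\ref{identity}) to a fixed $v$ that vanishes outside a short final interval on
which $W\neq0$. This gives $q(\eta_f)\leq\frac12\int|W|(v^2+\xi^2)d\eta$, which
stays bounded as $k\to0$. The variance $|y_k(\eta_f)|^2$, in contrast, grows
roughly as $k^{-3}$.

\medskip
\noindent{\bf The geometry.} Suppose $W\neq0$, and define the classical field
$\phi_c=\phi_0+y_c/a$ by $y_c=j/W$. The field $y_c$ equals $\ev{\hat y}$ plus
white noise of intensity $1/(2|W|)$. Take the metric given by (\ref{constraints})
with $\varphi=y_c/a$, understood as a distribution. By (\ref{W}) it exerts
exactly the force $j$, so the scheme is self-consistent.

The constraints hold in every history. Hence the tensor
$E_{ab}=G_{ab}-T_{ab}[\phi_c]/M^2$ is purely spatial. The Bianchi identity gives
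\[
\nabla^aE_{ab}=-M^{-2}\,\mathcal{K}\,\nabla_b\phi_c,\qquad
\mathcal{K}=\Box\phi_c-V_\phi(\phi_c)=-\frac{y_c''+(\omega_0^2-W)y_c}{a^3}.
\]
Its components are $\partial^jE_{ij}=0$ and
$Hg^{ij}E_{ij}=\dot\phi_0\mathcal{K}/M^2$. For scalar perturbations the solution
is
\[
E_{ij}=a^2\gamma\left(\delta_{ij}-\frac{\partial_i\partial_j}{\nabla^2}\right)\mathcal{K}.
\]
The modified equation $G_{ab}+Q_{ab}=\ev{T_{ab}}/M^2$ of \cite{PSS} therefore
holds with
\begin{equation}
Q_{ab}=M^{-2}\big(\ev{T_{ab}}-T_{ab}[\phi_c]\big)-E_{ab}.
\label{Q}
\end{equation}
For any initial state, $\E y_c=\E\ev{\hat y}$, and this mean solves (\ref{ms}).
Thus $\E Q_{ab}=0$, and all the linearized Einstein equations hold on average.

Both $y_c-\ev{\hat y}$ and $E_{ab}$ are gauge invariant at this order. No
hypersurface of collapse has to be chosen, so the ambiguity found in \cite{MRW}
does not arise for this process.

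\section{Recovering the primordial spectrum}
\label{sec_obs}

Consider power-law inflation, with constant $\epsilon\in(0,\frac13)$ and
$\delta=-\epsilon$, and let $\eta_i\to-\infty$. Put $x=k|\eta|$. Then
$aH=1/((1-\epsilon)|\eta|)$, and up to a phase
\[
y_k=\frac{\sqrt{\pi|\eta|}}{2}H^{(1)}_\nu(x),\qquad
\nu=\frac{3-\epsilon}{2(1-\epsilon)},\qquad 1-n_s=2\nu-3 .
\]
Equation (\ref{W}) becomes
\begin{equation}
W=\frac{\mu}{\eta^2},\qquad
\mu=\frac{2\epsilon(3-\epsilon)}{(1-\epsilon)^2}=2\nu(1-n_s).
\label{mu}
\end{equation}

\noindent{\bf The amplitude.} We have
$u=-2\Imag[y_k(\eta_f)\bar y_k(\eta)]$. With $\chi=\arg H^{(1)}_\nu(x_f)$, this
gives
\[
\frac{1}{|y_k(\eta_f)|^2}\int_{-\infty}^{\eta_1}Wu^2d\eta
=\pi\mu\int_{x_1}^\infty
\big[J_\nu(x)\sin\chi-Y_\nu(x)\cos\chi\big]^2\frac{dx}{x}.
\]
For small arguments $J_\nu=O(x^\nu)$ and $Y_\nu=O(x^{-\nu})$, so
$\cos\chi=O(x_f^{2\nu})$. Also $\int_0^\infty J_\nu^2\,dx/x=1/(2\nu)$. For
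$x_f\leq x_1\leq\frac12$ the expression above therefore equals
\begin{equation}
\frac{\pi\mu}{2\nu}+O\big(x_1^{2\nu}|\ln x_1|\big).
\label{integral}
\end{equation}

In Appendix \ref{app} we show that $\Theta=1$ for small enough $x_f$, with
$\eta_1=e^T\eta_f$ and an explicit constant $T(\epsilon)$. We insert
(\ref{integral}) in (\ref{main}) with this $\eta_1$, and in (\ref{exact}) with
$\eta_1=\eta_f$. The term $q/|y_k|^2$ in (\ref{exact}) is $O(x_f^{2\nu})$, by
(\ref{width}) below. We conclude that, \emph{as $x_f\to0$, every admissible
process satisfies}
\begin{equation}
\boxed{\,C(k)\ \geq\ 1+\pi(1-n_s)-O\big(x_f^{2\nu}|\ln x_f|\big),\,}
\label{sharp}
\end{equation}
\emph{and the process of least noise attains this value, with an error of the
same order.} The constants in the error depend only on $\epsilon$.

For $n_s=0.965$ the factor is $1.11$, and $T\approx22$. Modes seen in the
microwave background spend some fifty e-folds outside the horizon, well in excess
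of $T$.

\medskip
\noindent{\bf The time of collapse.} For the process of least noise, (\ref{F}) is
solved by
\[
F\propto\sqrt x\,H^{(2)}_{\nu_c}(x),\qquad \nu_c^2=\nu^2-\mu+i\mu,
\qquad \operatorname{Re}\nu_c>0 .
\]
The fraction $q/|y_k|^2$ of the standard variance that remains quantum is
consequently a function of $k\eta$ alone. It starts at one. As $x\to0$ we have
$F\propto x^{1/2-\nu_c}$ and $q\simeq|\eta|/(2\Imag\nu_c)$, so
\begin{equation}
\frac{q}{|y_k|^2}\simeq
\frac{2\pi}{\Gamma(\nu)^2\Imag\nu_c}\left(\frac x2\right)^{2\nu}.
\label{width}
\end{equation}
Any fixed threshold for this fraction is first reached at a time
\[ \eta^c_k=z/k , \]
with the same $z$ for all modes. This is the relation required in \cite{PSS}. For
small $\epsilon$ the right side of (\ref{width}) is approximately
$x^3/(2\epsilon)$, so $|z|$ is of order $(2\epsilon)^{1/3}$. A mode collapses
shortly after it leaves the horizon.

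\medskip
\noindent{\bf Slow roll.} On a slowly rolling background the integral in
(\ref{exact}) is dominated by times near horizon crossing. Treating $\epsilon$ as
constant there gives, to leading order,
\[
\mathcal{P}_\R(k)\approx(1+2\pi\epsilon)\,\frac{H^2}{8\pi^2\epsilon M^2}
\bigg|_{k=aH}.
\]
The tilt is then modified only at second order in slow roll. If the evolution
after $\eta_f$ is the usual one, the temperature multipoles are Gaussian, with
the usual angular spectrum computed from this $\mathcal{P}_\R$.

\section{Further considerations}
\label{sec_further}

\subsection{Other collapse operators}

Part of the argument extends to CSL with any Hermitian operators $\hat L_a$
linear in the fields and momenta. Let the records be
$dr_a=2\ev{\hat L_a}d\eta+dB_a$, with independent Wiener processes $B_a$, and let
the impulse be $I=\sum_ac_a\,dr_a$. Hypothesis 4 becomes
$2\sum_ac_a\hat L_a=W\hat y$. For $\hat A=u\hat\pi-u'\hat y$, the master equation
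for Markovian feedback \cite{WM} gives
\[
\frac{d}{d\eta}\E\ev{\hat A^2}
=\sum_a\Big(\big|[\hat L_a,\hat A]\big|^2+c_a^2u^2\Big)
\ \geq\ 2\Big|u\sum_ac_a[\hat L_a,\hat A]\Big|=|W|u^2 .
\]
The inequality in (\ref{total}) therefore holds for these models as well. It
bounds their realized spectrum whenever the final quantum variance is negligible.
We have not proved the unconditional bound (\ref{main}) for them.

\subsection{Short distances}

Like its Newtonian counterpart, the process (\ref{kraus}) needs a regulator. Let
it act only below a physical momentum $\Lambda\gg H$. Each mode gains conformal
energy at the rate $|W|/2$, so the physical energy density is fed at the rate
$|W|\Lambda^3/(12\pi^2a^2)$. During slow roll this is a fraction
$\Lambda^3/(12\pi^2M^2H)$ of the rate at which the background density changes.
The noise in $\Phi$, averaged over a spacetime cell of size $\ell$, has variance
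of about $1/(24M^2H^2\ell^4)$.

Both effects are small for $H\ll\Lambda\ll\sqrt{MH}$. The regulator removes the
times with $x\gtrsim\Lambda/H$ from the integral in (\ref{exact}), which changes
$C$ by $O(\epsilon H/\Lambda)$. The spectrum is thus insensitive to it.

\subsection{Long distances}

The noise injected long after horizon crossing is white in space. It adds terms
proportional to $k^3$ to the dimensionless spectra of $\R$, $\Phi$ and $\theta$,
and a term proportional to $k$ to that of the shift. These are negligible on
cosmological scales. The potential of the longitudinal gauge,
$\Psi=-a^2H\nabla^{-2}\theta$, instead acquires a decaying contribution with
spectrum proportional to $k^{-1}$, which can exceed unity.

Haque and Underwood \cite{HU} use the smallness of this potential to constrain
models of decoherence. That criterion would count against the present process.
Since the metric in the flat gauge stays small, we read a large $\Psi$ as a
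failure of the longitudinal gauge. A calculation beyond linear order, which we
have not made, is needed to confirm this.

\section{Discussion}
\label{sec_disc}

In \cite{PSS} and its successors, the classical nature of the metric and the
collapse of the inflaton are separate assumptions, and the spectrum reflects the
freedom in the second. Under the hypotheses of Section \ref{sec_hyp} much of that
freedom disappears. The gravitational term in the Mukhanov--Sasaki equation
forces the state to become inhomogeneous, and (\ref{main}) says by how much.

Once $h_*\leq\frac12$, the amplitude cannot fall below its standard value, of
order $V/(\epsilon M^4)$. No admissible choice of rates, however weak or finely
adjusted, can then relax the tuning of the potential. This conclusion does not
use the principle of least noise. That principle is an additional postulate, and
it selects a single process with the standard tilt and the collapse times
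anticipated in \cite{PSS}.

The limits of the result should be kept in mind. It concerns linear scalar
perturbations of one field on a classical background, and it says nothing about
collapse in ordinary matter. We have shown the bound to be sharp for power-law
inflation, but we make no such claim when $\Theta<1$. The nearly constant factor
$C$ can be absorbed in the normalization of $V$, so it is not by itself an
observational test. As in other treatments with a classical metric \cite{MRW},
nothing sources gravitational waves at first order, and a primordial tensor
signal of the standard size would tell against the whole picture. Whether the
process (\ref{kraus}) has a nonlinear completion remains open.

\appendix
\section{The factor $\Theta$ in power-law inflation}
\label{app}

Let $\nu_0^2=\nu^2-\mu=3\nu(2-\nu)$, which is positive for $\epsilon<\frac13$,
and put $\tau=\ln(\eta/\eta_f)$. At $k=0$,
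\[
u=\sqrt{\eta\eta_f}\;\frac{\sinh\nu\tau}{\nu},\qquad
v_0=\sqrt{\eta\eta_f}\;\frac{\sinh\nu_0\tau}{\nu_0}.
\]
Both are positive for $\tau>0$. Since $\nu_0<\nu$,
\[
h=\frac{\nu\sinh\nu_0\tau}{\nu_0\sinh\nu\tau}
<\frac{\nu}{\nu_0}\,e^{-(\nu-\nu_0)\tau}.
\]
The solution tangent to $u$ at $\tau=T$ is
\[
\tilde v=\sqrt{\eta\eta_f}\left[
\frac{\sinh\nu T}{\nu}\cosh\nu_0(T-\tau)
-\frac{\cosh\nu T}{\nu_0}\sinh\nu_0(T-\tau)\right].
\]
Its zero $\tau_*$ satisfies
$\tanh\nu_0(T-\tau_*)=(\nu_0/\nu)\tanh\nu T<\nu_0/\nu$. We choose
\[
T=\frac{1}{2\nu_0}\ln\frac{\nu+\nu_0}{\nu-\nu_0}
+\frac{\ln(2\nu/\nu_0)}{\nu-\nu_0}.
\]
Then $\tau_*>\ln(2\nu/\nu_0)/(\nu-\nu_0)$, and hence $h_*<\frac12$.

On the compact interval $0\leq\tau\leq T$, the rescaled solutions and their
derivatives depend continuously on $x_f^2$. The zeros of $u$ and $v_0$ at
$\tau=0$, and that of $\tilde v$ at $\tau_*$, are simple. The positivity
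conditions and the strict inequality $h_*<\frac12$ therefore persist for all
sufficiently small $x_f$. This gives $\Theta=1$.

\begin{thebibliography}{99}

\bibitem{PSS} A. Perez, H. Sahlmann and D. Sudarsky, ``On the quantum origin of
the seeds of cosmic structure'', Class. Quant. Grav. {\bf 23}, 2317 (2006)
[gr-qc/0508100].

\bibitem{KTM} D. Kafri, J. M. Taylor and G. J. Milburn, ``A classical channel
model for gravitational decoherence'', New J. Phys. {\bf 16}, 065020 (2014).

\bibitem{TD1} A. Tilloy and L. Di\'osi, ``Sourcing semiclassical gravity from
spontaneously localized quantum matter'', Phys. Rev. D {\bf 93}, 024026 (2016).

\bibitem{TD2} A. Tilloy and L. Di\'osi, ``Principle of least decoherence for
Newtonian semi-classical gravity'', arXiv:1706.01856.

\bibitem{LS} G. Le\'on and D. Sudarsky, ``The slow roll condition and the
amplitude of the primordial spectrum of cosmic fluctuations'', arXiv:1003.5950.

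\bibitem{LUS} G. Le\'on, A. De Un\'anue and D. Sudarsky, ``Multiple quantum
collapse of the inflaton field and its implications on the birth of cosmic
structure'', arXiv:1012.2419.

\bibitem{MRW} T. Markkanen, S. R\"as\"anen and P. Wahlman, ``Inflation without
quantum gravity'', arXiv:1407.4691.

\bibitem{DS} A. Diez-Tejedor and D. Sudarsky, ``Towards a formal description of
the collapse approach to the inflationary origin of the seeds of cosmic
structure'', arXiv:1108.4928.

\bibitem{JKMS} B. A. Ju\'arez-Aubry, B. S. Kay, T. Miramontes and D. Sudarsky,
``On the initial value problem for semiclassical gravity without and with quantum
state collapses'', arXiv:2205.11671.

\bibitem{MOSW} R. Muci\~no, E. Okon, D. Sudarsky and M. Wiedemann, ``Fully
self-consistent semiclassical gravity'', arXiv:2506.17149.

\bibitem{MVP} J. Martin, V. Vennin and P. Peter, ``Cosmological inflation and the
quantum measurement problem'', Phys. Rev. D {\bf 86}, 103524 (2012).

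\bibitem{CPS} P. Ca\~nate, P. Pearle and D. Sudarsky, ``CSL wave function collapse
model as a mechanism for the emergence of cosmological asymmetries in
inflation'', arXiv:1211.3463.

\bibitem{Das} S. Das, K. Lochan, S. Sahu and T. P. Singh, ``Quantum to classical
transition of inflationary perturbations'', arXiv:1304.5094.

\bibitem{LB} G. Le\'on and G. R. Bengochea, ``Enlightening the CSL model landscape
in inflation'', arXiv:2107.05470.

\bibitem{MV} J. Martin and V. Vennin, ``A cosmic shadow on CSL'',
arXiv:1906.04405.

\bibitem{Gundhi} A. Gundhi, J. L. Gaona-Reyes, M. Carlesso and A. Bassi, ``Impact
of dynamical collapse models on inflationary cosmology'', Phys. Rev. Lett.
{\bf 127}, 091302 (2021).

\bibitem{Diosi} L. Di\'osi, ``Models for universal reduction of macroscopic
quantum fluctuations'', Phys. Rev. A {\bf 40}, 1165 (1989).

\bibitem{Penrose} R. Penrose, ``On gravity's role in quantum state reduction'',
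Gen. Rel. Grav. {\bf 28}, 581 (1996).

\bibitem{OSSW} J. Oppenheim, C. Sparaciari, B. \v{S}oda and Z. Weller-Davies,
``Gravitationally induced decoherence vs space-time diffusion: testing the
quantum nature of gravity'', Nature Commun. {\bf 14}, 7910 (2023).

\bibitem{OS} J. Oppenheim and M. Sajjad, ``Stochastic modes in postquantum
classical gravity'', arXiv:2605.05375.

\bibitem{MFB} V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, ``Theory of
cosmological perturbations'', Phys. Rep. {\bf 215}, 203 (1992).

\bibitem{Gisin} N. Gisin, ``Stochastic quantum dynamics and relativity'', Helv.
Phys. Acta {\bf 62}, 363 (1989).

\bibitem{KB} R. E. Kalman and R. S. Bucy, ``New results in linear filtering and
prediction theory'', J. Basic Eng. {\bf 83}, 95 (1961).

\bibitem{GGP} G. C. Ghirardi, R. Grassi and P. Pearle, ``Relativistic dynamical
reduction models: general framework and examples'', Found. Phys. {\bf 20}, 1271
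(1990).

\bibitem{WM} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and
Control} (Cambridge University Press, 2010), Chapter 5.

\bibitem{HU} S. S. Haque and B. Underwood, ``A landscape of cosmological
decoherence'', arXiv:2606.07663.

\end{thebibliography}
\end{document}
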